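# A short proof of the Danilenko–Dudko theorem on irreducible Koopman representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko and Dudko associated to every countable, purely λ-finitary branch group a continuous family of product measures on the boundary of its tree, indexed by binary sequences. The Koopman representations are irreducible and weakly equivalent, and two of them are unitarily equivalent exactly when their indices are tail equivalent. We give a short, self-contained proof based on a different choice of measures. It needs no separate ergodicity argument, no Kakutani dichotomy and no von Neumann algebras. It also extends the theorem to weakly branch groups.

## 1. Introduction

### Definitions

Fix integers $q_j\ge2$ and put
$$X_j=\{0,\dots,q_j-1\},\qquad V_n=X_1\times\dots\times X_n,\qquad X=\prod_{j\ge1}X_j .$$
The sets $V_n$, $n\geq 0$, are the levels of a spherically homogeneous rooted tree $T$ with boundary $X$. For a vertex $v$, the cylinder $[v]$ consists of the sequences beginning with $v$. An automorphism $g$ of $T$ acts on $X$, and $g[v]=[gv]$. Let $\lambda_j$ be the uniform probability on $X_j$, and let $\lambda=\bigotimes_j\lambda_j$.

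Call a vertex $v$ *idle* for $g$ if $g(vz)=(gv)z$ for every tail $z$, and *active* otherwise. Let $D_n(g)$ be the union of the cylinders of the active vertices in $V_n$. The group of *purely $\lambda$-finitary* automorphisms is
$$\mathcal A_\lambda^\bullet=\{g\in\operatorname{Aut}T:\ \lambda(D_n(g))\to0\}.$$
This restates the definition in [DD]: outside a clopen set of arbitrarily small $\lambda$-measure, $g$ changes only a bounded initial segment of the coordinates.

Let $G\le\operatorname{Aut}T$ be transitive on every level, or equivalently minimal on $X$. Let $G_v$ be the subgroup of elements *supported in* $[v]$, that is, equal to the identity outside $[v]$. The group $G$ is *branch* if $\prod_{v\in V_n}G_v$ has finite index for every $n$. It is *weakly branch* if every $G_v$ is nontrivial. Branch groups are weakly branch, because $G$ is infinite and the groups $G_v$ on one level are conjugate.

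If $G$ is nonsingular for a probability $\mu$ on $X$, its *Koopman representation* on $L^2(\mu)$ is
$$\kappa_\mu(g)f=(f\circ g^{-1})\sqrt{\frac{d(\mu\circ g^{-1})}{d\mu}} .$$
A unitary representation $\kappa$ is *weakly contained* in $\kappa'$ if every function $g\mapsto\langle\kappa(g)\xi,\xi\rangle$ is a pointwise limit of finite sums of such functions for $\kappa'$. *Weak equivalence* is weak containment in both directions. Two sequences are *tail equivalent* if they differ in finitely many places.

**Theorem.** *Let $G\le\mathcal A_\lambda^\bullet$ be a countable weakly branch group. There is a map $\omega\mapsto\mu_\omega$ from $\{0,1\}^{\mathbb N}$ to the nonatomic product probabilities on $X$ with strictly positive factors, continuous for the weak topology, such that:*

1. *$G$ is nonsingular and ergodic for every $\mu_\omega$.*
2. *Every $\kappa_{\mu_\omega}$ is irreducible.*
3. *If $\omega,\omega'$ are tail equivalent, then $\kappa_{\mu_\omega}$ and $\kappa_{\mu_{\omega'}}$ are unitarily equivalent.*
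4. *Otherwise they are disjoint: their only bounded intertwiner is $0$.*
5. *All the representations $\kappa_{\mu_\omega}$ are weakly equivalent.*

### Previous work

For branch groups, this is the Main Result of Danilenko and Dudko [DD], where countability is a standing assumption. To our knowledge theirs is the only earlier proof.

Before that, Dudko and Grigorchuk [DG] studied Bernoulli measures with pairwise distinct weights, for subexponentially bounded weakly branch groups on regular trees. Dudko [D] abstracted their method and proved that ergodic "measure contracting" actions have irreducible Koopman representations. These irreducibility results require ergodicity, which can fail for Bernoulli measures [DD, §4].

### What is new

Our measures alternate between blocks of uniform factors and blocks of factors that are *almost point masses*. Each kind of block yields one short lemma, and the five assertions follow from the two lemmas. The use of almost deterministic blocks, the resulting proof, and the extension to weakly branch groups are new. Section 5 compares the proof with the original.

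We borrow two main ideas. Inserting long uniform blocks adapted to $G$ comes from [DD, Theorem 5.3]. Using elements supported in a set $A$ to push $1_A$ weakly to zero comes from [DG] and [D]. For Bernoulli measures it takes considerable work to find such elements. For our measures they can be written down at once.

## 2. The measures

Enumerate $G=\{g_1,g_2,\dots\}$. We choose integers $0=n_1<m_1<n_2<m_2<\cdots$ and finite sets $F_k\subset G$, all independent of $\omega$. Suppose $n_k$ has been chosen.

**(a)** Choose $m_k>n_k$ so that every $w\in V_{m_k}$ is moved by an element of $G$ supported in the level-$n_k$ cylinder containing $[w]$.

To do so, take $v\in V_{n_k}$ and $1\ne r\in G_v$. Then $r$ moves some vertex $w_0$ strictly below $v$. Let $m_k$ be the level of $w_0$. Every $w\in V_{m_k}$ equals $hw_0$ for some $h\in G$, and $hrh^{-1}$ is the required element.

**(b)** Choose a finite set $F_k\subset G$ containing $g_1,\dots,g_k$, such that any vertex of $V_{m_k}$ can be sent to any other by an element of $F_k$. Since $F_k\subset\mathcal A_\lambda^\bullet$, we can then choose $n_{k+1}>m_k$ with
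$$\lambda(D_{n_{k+1}}(g))\le 4^{-k}/|V_{m_k}|\qquad(g\in F_k).$$

For $\omega\in\{0,1\}^{\mathbb N}$, define $\mu_\omega=\bigotimes_j\mu_{\omega,j}$ by
$$
\mu_{\omega,j}=
\begin{cases}
(1-2^{-j})\,\delta_{\omega_k}+2^{-j}\lambda_j,& n_k<j\le m_k,\\[2pt]
\lambda_j,& m_k<j\le n_{k+1}.
\end{cases}
$$
All factors are strictly positive. Infinitely many are uniform, so $\mu_\omega$ is nonatomic. The measure of each cylinder depends on only finitely many $\omega_k$, so $\omega\mapsto\mu_\omega$ is continuous.

From now on we write $\mu,\kappa,\dots$ for objects attached to $\omega$, and $\mu',\kappa',\dots$ for those attached to a second sequence $\omega'$, possibly equal to $\omega$.

The almost deterministic blocks give
$$\mu(B_k)\ge1-2^{-n_k}\longrightarrow1,\qquad\text{where } B_k=\{x:\ x_j=\omega_k\text{ for all }n_k<j\le m_k\}.\tag{1}$$
The set $D_{n_{k+1}}(g)$ depends only on the first $n_{k+1}$ coordinates. Hence the uniform blocks give the following bound on conditional probabilities:
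$$\mu\big(D_{n_{k+1}}(g)\,\big|\,[u]\big)=\lambda\big(D_{n_{k+1}}(g)\,\big|\,[u]\big)\le4^{-k}\qquad(g\in F_k,\ u\in V_{m_k}).\tag{2}$$

**Nonsingularity.** Let $g\in G$. If $v$ is idle for $g$, then, as $\mu$ is a product measure,
$$\mu(gE)=\frac{\mu[gv]}{\mu[v]}\,\mu(E)\qquad\text{for all Borel }E\subset[v].\tag{3}$$
By (2), $\mu(D_{n_{k+1}}(g))\to0$, so the countably many idle cylinders cover almost all of $X$. Thus $g$ sends sets of positive measure to sets of positive measure. The same holds for $g^{-1}$. Hence $G$ is nonsingular, and $\kappa=\kappa_\mu$ is defined.

## 3. Two lemmas

For a vertex $v$, let $e_v=1_{[v]}/\sqrt{\mu[v]}$, a unit vector in $L^2(\mu)$. By (3),
$$\kappa(g)e_v=e_{gv}\qquad\text{if $v$ is idle for $g$.}\tag{4}$$
Let $J_k:\ell^2(V_{m_k})\to L^2(\mu)$ be the isometry sending the basis vector at $u$ to $e_u$. Then $P_k=J_kJ_k^*$ is the orthogonal projection onto the functions of the first $m_k$ coordinates, so $P_k\to I$ strongly. Let $\pi_k$ be the permutation representation of $G$ on $\ell^2(V_{m_k})$. It does not depend on $\omega$.

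**Lemma 1.** *For $g\in F_k$ we have $\|\kappa(g)J_k-J_k\pi_k(g)\|\le2^{1-k}$.*

*Proof.* Fix $u\in V_{m_k}$, and let $v$ range over its $N$ descendants on level $n_{k+1}$. The intervening factors of $\mu$ are uniform, so $e_u=N^{-1/2}\sum_ve_v$ and $e_{gu}=N^{-1/2}\sum_ve_{gv}$. Therefore
$$\kappa(g)e_u-e_{gu}=N^{-1/2}\sum_v\big(\kappa(g)e_v-e_{gv}\big).$$
The summands have norm at most $2$ and are supported in the disjoint cylinders $[gv]$. By (2) and (4), at most $4^{-k}N$ of them are nonzero. Hence $\|\kappa(g)e_u-e_{gu}\|\le2^{1-k}$.

As $u$ varies, the vectors $\kappa(g)e_u-e_{gu}$ are supported in the disjoint cylinders $[gu]$. They are therefore orthogonal, and the same bound holds for the operator norm. ∎

**Lemma 2.** *Let $S:L^2(\mu)\to L^2(\mu')$ be a bounded operator with $S\kappa(g)=\kappa'(g)S$ for all $g\in G$. Then $\langle S1_A,1_C\rangle=0$ for all disjoint clopen sets $A,C\subset X$.*

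*Proof.* Let $k$ be so large that $A$ is a union of level-$n_k$ cylinders. Each of these cylinders $[v]$ meets $B_k$ in a single level-$m_k$ cylinder. By (a), some element of $G_v$ moves that cylinder to a different one inside $[v]$, and hence off $B_k$. Let $r$ be the product of these elements, one for each $v$. Their supports are disjoint, so $r$ is supported in $A$ and
$$r(A\cap B_k)\subset X\setminus B_k .$$
In particular $\kappa'(r)1_C=1_C$. Since $\kappa'(r)$ is unitary and $\kappa'(r)S=S\kappa(r)$, the Cauchy–Schwarz inequality gives
$$|\langle S1_{A\cap B_k},1_C\rangle|=|\langle\kappa(r)1_{A\cap B_k},S^*1_C\rangle|\le\|1_{X\setminus B_k}\cdot S^*1_C\|_{L^2(\mu)} .$$
Let $k\to\infty$. By (1), the left side tends to $|\langle S1_A,1_C\rangle|$ and the right side tends to $0$. ∎

## 4. Proof of the theorem

Continuity and nonsingularity were proved in Section 2.

**Irreducibility and ergodicity.** Let $S$ be a bounded operator commuting with $\kappa(G)$. By Lemma 2, the matrix $J_k^*SJ_k$ is diagonal, with entries $s_u=\langle Se_u,e_u\rangle$ for $u\in V_{m_k}$. For $g\in F_k$ we have $s_u=\langle S\kappa(g)e_u,\kappa(g)e_u\rangle$, so Lemma 1 gives
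$$|s_u-s_{gu}|\le2^{2-k}\|S\|.$$
By (b), this bounds the difference of any two diagonal entries. The number
$$c=\langle S1,1\rangle=\sum_{u\in V_{m_k}}\mu[u]\,s_u$$
is an average of these entries and does not depend on $k$. Hence
$$\|P_k(S-cI)P_k\|=\max_u|s_u-c|\le2^{2-k}\|S\|\longrightarrow0 .$$
Since $P_k\to I$ strongly, $S=cI$. Thus $\kappa$ is irreducible. Multiplication by the indicator of a $G$-invariant set commutes with $\kappa(G)$, so every such set is null or conull. This proves assertions 1 and 2.

**Unitary equivalence.** If $\omega$ and $\omega'$ are tail equivalent, then $\mu$ and $\mu'$ differ in only finitely many factors, all strictly positive. So the measures are equivalent, and $f\mapsto f\sqrt{d\mu/d\mu'}$ is a unitary intertwiner. This proves assertion 3.

**Disjointness.** Suppose $\omega_k\ne\omega'_k$ for infinitely many $k$. For these $k$, the clopen sets $B_k$ and $B_k'$ are disjoint. Let $S$ intertwine $\kappa$ with $\kappa'$, and let $A,C$ be arbitrary clopen sets. Lemma 2 gives
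$$\langle S1_{A\cap B_k},1_{C\cap B'_k}\rangle=0 .$$
Letting $k\to\infty$ through these values and using (1) for both measures, we get $\langle S1_A,1_C\rangle=0$. Indicators of clopen sets span dense subspaces of both Hilbert spaces, so $S=0$. This proves assertion 4.

**Weak equivalence.** Given $\xi\in L^2(\mu)$, put $\eta_k=J_k'J_k^*\xi\in L^2(\mu')$. Fix $g\in G$. For large $k$ we have $g\in F_k$. By Lemma 1, both $J_k^*\kappa(g)J_k$ and $(J'_k)^*\kappa'(g)J'_k$ are then within $2^{1-k}$ of $\pi_k(g)$. Evaluating their quadratic forms at $J_k^*\xi$ gives
$$\big|\langle\kappa'(g)\eta_k,\eta_k\rangle-\langle\kappa(g)P_k\xi,P_k\xi\rangle\big|\le2^{2-k}\|\xi\|^2 .$$
Hence $\langle\kappa'(g)\eta_k,\eta_k\rangle\to\langle\kappa(g)\xi,\xi\rangle$ for every $g$. So $\kappa$ is weakly contained in $\kappa'$, and assertion 5 follows by symmetry. ∎

## 5. Comparison and remarks

### Comparison with the original proof

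Sections 2–4 use only basic facts about measures and Hilbert spaces. The table shows what replaces each step of [DD].

| Step | In [DD] | Here |
|---|---|---|
| Construction | An induction tracking $2^{l-1}$ auxiliary measures at stage $l$, and a clopen set for each pair of vertices (Theorem 5.3) | Choices (a) and (b), which involve only $G$ and $\lambda$ |
| Ergodicity | A notion of compatible measure and a density argument (§5.1) | A consequence of irreducibility |
| Singularity of measures | Hellinger distances and Kakutani's dichotomy (§5.3) | Not needed as a step |
| Irreducibility | Fixed vectors of the groups $G_v$, found using finite index, unique ergodicity and $\mu\perp\lambda$ (Lemma 6.1), then a von Neumann algebra criterion (Theorem 6.2) | A commuting operator is diagonal (Lemma 2), with almost equal entries (Lemma 1) |
| Disjointness | An intertwiner conjugates the multiplication operators, which forces equivalence of the measures (Theorem 6.4) | Lemma 2 and $B_k\cap B'_k=\varnothing$ |
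| Weak equivalence | Separate estimates of Radon–Nikodym integrals (Theorem 7.1) | The same change of density, with the estimate already supplied by Lemma 1 |

Theorems 6.2, 6.4 and 7.1 of [DD] also apply to measures other than those constructed for their Main Result. We neither use nor reprove those more general statements.

### The extension to weakly branch groups is strict

On the binary tree, consider the automorphisms $g$ such that $D_n(g)=\varnothing$ for some $n$, and such that $g$ acts on each odd-numbered coordinate by adding a constant modulo $2$. They form a countable level-transitive subgroup $G$ of $\mathcal A_\lambda^\bullet$. It is weakly branch, because it can flip a sufficiently late even-numbered coordinate inside any one cylinder.

The constants define a surjective homomorphism $G\to\bigoplus_{\mathbb N}\mathbb Z/2$. Its kernel contains every element with a fixed point in $X$, and hence contains $\prod_{v\in V_1}G_v$. So $G$ is not branch.

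### Countability cannot be dropped

The uncountable group $\mathcal A_\lambda^\bullet$ is itself branch. Let $\mu$ be any probability for which it is nonsingular, and suppose that some compact set $K$ satisfies $\lambda(K)=0<\mu(K)$.

Every $h\in\operatorname{Aut}T$ agrees on $K$ with an element of $\mathcal A_\lambda^\bullet$: keep the local permutation of $h$ at each vertex whose cylinder meets $K$, and use the identity at all other vertices. Thus $\mu(hK)>0$ for every $h$. But the Haar average of $\mu(hK)$ over $\operatorname{Aut}T$ is $\lambda(K)=0$, a contradiction.

Hence $\mu\ll\lambda$. As $\lambda$ is ergodic for every level-transitive group, $\mu$ is equivalent to $\lambda$. So $\kappa_\mu\cong\kappa_\lambda$, which fixes the constants and is reducible.
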